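# The Age Region of MIMO Broadcast Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, we study how fresh a transmitter with $M$ antennas can keep $K$ users that have arbitrary numbers of antennas and arbitrary update sizes. Our goal is the whole region of achievable average *age of information* (AoI) vectors. We show that zero-forcing with periodic scheduling attains the region of all causal codes, including nonlinear codes with feedback, over large finite fields and over Gaussian channels at high signal-to-noise ratio (SNR). We give a closed-form outer bound, which becomes tight when each user takes a small share of the channel. For identical users, it determines the minimum summed AoI within a factor $1+2/K$ for all parameters, and exactly for single-antenna users. For every system, we give a deterministic polynomial-time approximation scheme that reaches any point of the region within a factor $1+\varepsilon$ at all users simultaneously. Unless $\mathsf P=\mathsf{NP}$, the running time cannot also be polynomial in $1/\varepsilon$.

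## I. Introduction

The AoI of a receiver is the time since the generation of the newest update it holds [3]. It has become a standard measure of freshness, and [4] surveys its study in queues and networks.

For broadcast networks, Kadota et al. [5] bound the weighted AoI from below in terms of throughput and give policies with performance guarantees. Maatouk et al. [6] study index policies for many users drawn from a fixed number of classes. Both works assume one-slot updates. Zhao, Tripathi and Kadota [7] allow unequal update sizes on a single channel and obtain constant-factor guarantees. These works allow packet erasures, which we do not consider.

With reliable links and one-slot updates, AoI scheduling is essentially the data broadcast problem. Kenyon, Schabanel and Young [8] give an approximation scheme for it on a constant number of channels. On one channel, Bar-Noy, Nisgav and Patt-Shamir [9] construct periodic schedules whose loss is of the order of the cube root of the largest share.

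Feng and Yang [1] introduced the MIMO broadcast problem, in which an update can be spread over both antennas and slots. They treat identical users that either have one antenna each or are two in number, and one two-user regime is solved only within a factor of two. They name three directions for further work: other system parameters, noisy channels, and the tradeoff among the users' ages, which they regard as intractable in general.

The closest later work is by Feng, Gong and Zhang [2]. For identical users on a noiseless channel, they reduce linear precoding to symbol scheduling and express the minimum summed AoI as a minimum cycle mean. Their graph has size exponential in $K$. They leave open how to find near-optimal schedules efficiently for general $K$.

In this work, we address all three directions of [1], and we answer the question of [2] for every fixed relative accuracy. The users need not be identical.

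First, we prove a coding theorem. The decoding order in its converse is the one used for linear codes in [2, Theorem 3.1]. We combine it with a maximal-leakage bound [10] to obtain a strong converse, which covers noise, feedback, nonlinear codes and message-dependent decoding times.

Second, we describe the region by one explicit inequality, up to a factor that tends to one as the largest share of a user tends to zero. The error is uniform in all other parameters. As a by-product, we correct the single-antenna formula of [1].

Finally, and most importantly, we approximate the region of every system in polynomial time. The users may operate on many different time scales, and removing even one transmit dimension can change an age by a constant factor. We handle both difficulties with a linear program on a tree of nested time frames. We borrow slot insertion and the idea of grouping from [8], shifting from [11], and top-down rounding on a tree from [12].

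*Notation:* $[a:b]=\{a,\dots,b\}$ and $x^+=\max\{x,0\}$. Slot $t$ ends at time $t$, so the interval $(s,d]$ consists of slots $s+1,\dots,d$. Vector inequalities are componentwise.

## II. Problem Formulation

User $k\in[1:K]$ has $N_k$ antennas. At each integer time $s\ge0$, source $k$ generates a uniformly distributed update $W_{k,s}$. In slot $t$, user $k$ observes
$$\mathbf y_{k,t}=\mathbf H_{k,t}\mathbf x_t+\mathbf z_{k,t}.$$
The stacked channel matrices $\mathbf H_t$ have $M$ columns and are i.i.d. over time. Almost surely, all their square submatrices are invertible. Updates, channels and noises are mutually independent. We consider two models, with positive integer update sizes $B_k$.

- *Finite field.* Signals lie in $\mathbb F_q$, there is no noise, and $W_{k,s}$ has $B_k$ symbols. This is the model of [1], with unequal users allowed.
- *Gaussian.* Signals are complex, the noise is i.i.d. $\mathcal{CN}(0,\mathbf I)$, and $\|\mathbf x_t\|^2\le q$. The channel law does not depend on $q$. The update takes $q^{B_k+o(1)}$ values as $q\to\infty$. As usual for multiplexing gains, the designer chooses the $o(1)$ term.

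A *code* chooses $\mathbf x_t$ as any function of the updates generated by time $t-1$, the past outputs of all users, the entire channel sequence, and independent common randomness. At time $t$, user $k$ estimates $W_{k,0},\dots,W_{k,t-1}$ from its outputs so far, the channel sequence and the common randomness.

The age of user $k$ is $a_k(t)=t-s$, where $W_{k,s}$ is the newest update it has estimated correctly by time $t$. We take $s=0$ if there is none. Its average AoI is
$$\Delta_k=\limsup_{T\to\infty}\frac1T\sum_{t=1}^T\mathbb E\,a_k(t).$$
A vector $D$ is *achievable* if some sequence of codes with $q\to\infty$ has $\limsup\Delta_k\le D_k$ for all $k$. These generous definitions only strengthen the converse. Our schemes use just the current channel matrix and have vanishing error probability.

In an *exact* finite-field code, the channels and common randomness determine which updates are decoded and when. These decodings are always correct, and only they count toward the age. The linear schemes of [1], [2] are exact.

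**Definition 1 (Jobs).** A job $j=(k,s,d)$, with $s<d$, asks that $W_{k,s}$ be delivered within the *window* $(s,d]$. A set of jobs is *feasible* if there is an *allocation* $x_j(t)\ge0$, supported on the windows, such that
$$\sum_t x_j(t)=B_k,\qquad \sum_{j\text{ of user }k}x_j(t)\le N_k,\qquad \sum_jx_j(t)\le M.\tag{1}$$
The last two sums are the *load* of user $k$ and the *total load* in slot $t$.

**Definition 2 (Age region).** A *schedule* is a periodic set of jobs on $\mathbb Z$ that serves every user, with a periodic allocation satisfying (1). Its ages are $a_k(t)=\min\{t-s:(k,s,d)\text{ is a job},\ d\le t\}$, and $\Delta$ is the vector of their time averages. The region $\mathcal A$ is the closure of the set of vectors $D$ with $D\ge\Delta$ for some schedule. For positive weights $w$, let $\Delta^*(w)=\min_{D\in\mathcal A}w\cdot D$.

Alternating long stretches of two schedules shows that $\mathcal A$ is convex. Hence $D\in\mathcal A$ if and only if $w\cdot D\ge\Delta^*(w)$ for all positive $w$.

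As in [2], system (1) is a flow problem. Flow goes from jobs to user–slot pairs and then to slots, with time taken modulo the period in the periodic case. An integer allocation therefore exists whenever a real one does, and a maximum flow computation finds it. By the max-flow min-cut theorem, every finite infeasible set has a subset $\mathcal J'$ with
$$\sum_{(k,s,d)\in\mathcal J'}B_k\ \ge\ 1+\sum_tR_t,\qquad R_t=\min\Big\{M,\sum_{k\in U_t}N_k\Big\}.\tag{2}$$
Here $U_t$ is the set of users that have a job of $\mathcal J'$ whose window contains slot $t$.

A job is *redundant* if its window contains that of another job of the same user. Deleting it changes no age. If a user's load in a slot exceeds $B_k$, a one-slot job can replace all its jobs whose windows contain that slot. So $\mathcal A$ is unchanged when $N_k$ is replaced by $\min\{N_k,M,B_k\}$. We make this replacement everywhere except in Section VI.

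## III. Main Results

**Theorem 1.** *In both models, the set of achievable vectors is $\mathcal A$. For each fixed field, $\mathcal A$ is also the closure of the set of vectors $D$ with $D\ge\Delta$ for some exact code.*

To describe $\mathcal A$, put
$$\ell_k=\Big\lceil\frac{B_k}{N_k}\Big\rceil,\quad r_k=B_k-(\ell_k-1)N_k,\quad m_k=\Big\lfloor\frac{N_k}{r_k}\Big\rfloor,\quad T_k^*=\ell_k-1+\frac1{m_k},$$
$$h(T)=\frac1T\int_0^T\lfloor u\rfloor\,du=\sum_{n\ge1}\Big(1-\frac nT\Big)^+.$$
The function $h$ is an increasing, $1$-Lipschitz bijection from $[1,\infty)$ to $[0,\infty)$. It satisfies $h(T)\ge(T-1)/2$, with equality at integers. Define
$$\mathcal O=\Big\{\big(\ell_k+h(T_k)\big)_{k=1}^K:\ T_k\ge T_k^*,\ \ \sum_k\frac{B_k}{T_k}\le M\Big\}.$$
Here $T_k$ represents the mean time between updates of user $k$.

**Theorem 2.**

*(i) For every system, $\mathcal A\subseteq\mathcal O$.*

*(ii) There are absolute constants $c,\delta_0>0$ with the following property. If $D\in\mathcal O$ has $B_k/T_k\le\delta M$ for all $k$, where $\delta\le\delta_0$, then*
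$$\big(1+c\,(\delta\ln(1/\delta))^{1/3}\big)D\in\mathcal A.$$

*(iii) For $K$ identical users, let $T=\max\{T^*,KB/M\}$ and $\phi=\ell+h(T)$. The minimum summed AoI satisfies*
$$K\phi\ \le\ \Delta^*(\mathbf 1)\ \le\ K\phi+\lceil T\rceil\ \le\ (K+2)\phi.$$
*It equals $K\phi$ if $M\ge KN$, or if $N$ divides both $M$ and $B$. In particular, it equals $K\phi$ whenever $N=1$.*

*Remark 1.* For $(K,M,N,B)=(3,2,1,2)$, part (iii) gives $9$, whereas [1, Theorem 1(ii)] states $19/2$. To attain $9$, start a two-slot update in every slot, cycling through the users. The three ages are then always $2,3,4$. Thus synchronized round robin is not optimal in general.

Let $\bar B=\sum_kB_k$. We may assume $M\le\bar B$. As in [2], running times are measured in the numerical system parameters. They are also polynomial in the bit length of the rational inputs $w$ and $D$.

**Theorem 3.** *For each fixed $\varepsilon>0$, there are deterministic algorithms, running in time polynomial in $\bar B$, for the following tasks.*

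*(i) Given any system and positive weights $w$, output a schedule with $w\cdot\Delta\le(1+\varepsilon)\Delta^*(w)$.*

*(ii) Given any system and a vector $D$, either output a schedule with $\Delta\le(1+\varepsilon)D$ or correctly report that $D\notin\mathcal A$.*

*Unless $\mathsf P=\mathsf{NP}$, task (i) cannot be done in time polynomial in $\bar B$ and $1/\varepsilon$, even for unit weights.*

Sections IV and V give the schemes for Theorems 1 and 2, and Sections VI and VII give the converses. Section VIII proves Theorem 3(i). The rest of Theorem 3 is proved in the Appendix.

## IV. Achievable Scheme for Theorem 1

Take a schedule with an integer allocation, and run its jobs with $s\ge0$. In each nonidle slot, select as many antennas at each user as its load. Select as many transmit antennas as the total load, and let $\tilde{\mathbf H}$ be the resulting square submatrix. Let $\mathbf u$ list the scheduled symbols. Over a finite field, sending $\tilde{\mathbf H}^{-1}\mathbf u$ delivers them all, as in [1].

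In the Gaussian model, let $b=\lfloor\sqrt q/\ln q\rfloor$. Use symbols whose real and imaginary parts lie in $[1:b]$, so that an update takes $b^{2B_k}=q^{B_k-o(1)}$ values. Send $\alpha\tilde{\mathbf H}^{-1}\mathbf u$, where
$$\alpha=\frac{\sqrt q}{b\sqrt{2M}\,\|\tilde{\mathbf H}^{-1}\|}.$$
The power constraint holds, and $\alpha\to\infty$ almost surely.

Rounding recovers all symbols unless some real noise coordinate has magnitude at least $\alpha/2$. These bad events are independent across slots, and their probabilities tend to zero. Thus each job fails with probability $o(1)$. Along a periodic sequence of disjoint windows, the number of consecutive failures has a geometric tail with ratio $o(1)$. The average ages therefore exceed those of the schedule by $o(1)$. A diagonal sequence of schedules reaches every point of $\mathcal A$. ∎

## V. Achievable Schemes for Theorem 2

### A. Uniform Streams and Stretching

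We first serve one user as evenly as possible, and drop the index $k$.

**Lemma 1.** *Let $T\ge T^*$ be rational. Let $S$ be an integer with $S=\ell$ or $\ell\le S\le T$. There is a step function $g\ge0$, supported on the real interval $(0,S]$, such that for all real $y$ and $u$,*
$$\sum_{t\in\mathbb Z}g(t-y)=B,\qquad\sum_{n\in\mathbb Z}g(u-nT)\le\min\{N,2B/S\}.$$

*Proof.* If $S\le T$, take $g=B/S$ on $(0,S]$.

Otherwise $S=\ell$ and $T=i+\alpha$, where $i=\ell-1\ge1$ and $1/m\le\alpha<1$. For $u\in(0,1]$, let $p(u)=\lfloor(1-u)/\alpha\rfloor\in[0:m-1]$, and set
$$g(u)=N-rp(u),\qquad g(u+i)=r(1+p(u)).$$
Set $g=N$ on $(1,i]$. Then $0\le g\le N$, and the first sum equals $iN+r=B$.

Since $2T>\ell$, the second sum has at most two nonzero terms. Two can occur only at points $u$ and $u+T$ with $0<u\le1-\alpha$. There $g(u+T)=r(1+p(u+\alpha))=rp(u)$, so the two terms sum to $N$. Finally, $N\le B/i\le2B/S$. ∎

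**Definition 3 (Uniform stream).** The stream with parameters $T,S$ and phase $\theta$ has one job for each $y\in\theta+T\mathbb Z$. Its window is $(\lfloor y\rfloor,\lfloor y\rfloor+S]$ and its allocation is $g(t-y)$.

The gaps between deliveries are $\lfloor T\rfloor$ or $\lceil T\rceil$, with mean $T$. The age is therefore at least $S+n$ for a fraction $(1-n/T)^+$ of the time, and its average is $S+h(T)$. If $\theta$ is uniform on $[0,T)$, the expected load in every slot is $T^{-1}\int g=B/T$.

To *stretch* time, replace each slot $v$ by $\sigma_v\ge1$ slots and enlarge the windows accordingly. The next lemma is a variant of the stretching lemma of [8].

**Lemma 2.** *Suppose a user's periodic job set has average age $\Delta$. Let $(\sigma_v)$ be random and periodic, with a fixed period, and let $\mathbb E\sigma_v^2\le1+\beta$ for all $v$. After stretching, the expected average age is at most $(1+2\beta)\Delta$.*

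*Proof.* Consider the $\sigma_{v+1}$ times that begin at the image of time $v$. The new ages at these times sum to
$$\binom{\sigma_{v+1}}2+\sigma_{v+1}\sum_{u=v-a(v)+1}^v\sigma_u.$$
By Cauchy–Schwarz, the expectation is at most $\beta/2+(1+\beta)a(v)\le(1+2\beta)a(v)$. Sum over a common period, which stretching can only lengthen. ∎

### B. Achievable Scheme for Users with Small Shares

Let $\eta=(8\delta\ln(1/\delta))^{1/3}$, and take $\delta_0$ small enough that $\delta\le\eta\le1/2$. Choose rational $T_k'\in[(1+2\eta)T_k,(1+3\eta)T_k]$, and set $S_k=\max\{\ell_k,\lfloor\eta T_k'\rfloor\}$. Give the users uniform streams with these parameters and independent uniform phases $\theta_k$. Since $T_k\le2D_k$, stream $k$ has average age
$$S_k+h(T_k')\le(1+O(\eta))D_k.$$

The total load $L_t$ may exceed $M$. We restore feasibility by stretching with $\sigma_t=\max\{1,\lceil L_t/M\rceil\}$ and spreading each slot's allocation evenly over its copies.

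Since $S_k\ge\eta T_k'/2$, each user's load is at most $b=4\delta M/\eta$. The mean total load is at most $M/(1+2\eta)\le(1-\eta)M$. Independence and convexity give
$$\mathbb E\big[e^{\eta L_t/b}\mid\theta_k\big]\le\exp\Big(\eta+(e^\eta-1)(1-\eta)\frac Mb\Big)\le2\exp\Big(\Big(\eta-\frac{\eta^2}2\Big)\frac Mb\Big).$$
Hence, for every integer $n\ge1$,
$$\Pr(\sigma_t>n\mid\theta_k)\le2e^{-n\eta^2M/(2b)}=2\delta^n.$$
So $\mathbb E[\sigma_t^2\mid\theta_k]\le1+O(\delta)$.

Lemma 2, applied given $\theta_k$, yields $\mathbb E\Delta_k\le(1+O(\eta))D_k$ for each $k$. Since $\mathcal A$ is closed and convex, it contains $\mathbb E\Delta$. This proves Theorem 2(ii). ∎

### C. Achievable Scheme for Identical Users

Use $S=\ell$ and the value of $T$ in Theorem 2(iii). Give user $k$ the *average* of the stream allocations over the phases in
$$[\theta+(k-1)T/K,\ \theta+kT/K].$$
Averaging preserves the first two conditions in (1). The $K$ phase intervals tile an interval of length $T$, so the total load in every slot is exactly $KB/T\le M$.

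The windows of user $k$ are now $(\lfloor y\rfloor,\lfloor y+T/K\rfloor+\ell]$, for $y\in\theta+(k-1)T/K+T\mathbb Z$. Such a job is complete at time $t$ exactly when $U=t-\ell+1-y$ exceeds $T/K$.

Take $\theta$ uniform on $[0,T)$. For the latest complete job, $U$ is uniform on $(T/K,T/K+T]$, and the age is almost surely $\ell+\lfloor U\rfloor$. Its mean is
$$\ell+h(T)+\frac1T\int_0^{T/K}\big(\lfloor u+T\rfloor-\lfloor u\rfloor\big)\,du\ \le\ \phi+\frac{\lceil T\rceil}K.$$
Some $\theta$ therefore gives summed AoI at most $K\phi+\lceil T\rceil$. Also, $\lceil T\rceil\le T+1\le2\phi$.

It remains to attain $K\phi$ in the two stated cases. If $M\ge KN$, any $K$ uniform streams are jointly feasible. Now suppose that $M<KN$ and that $N$ divides $M$ and $B$. Then $T^*=\ell$ and $T/K=\ell N/M$. Give user $k$ the uniform stream of phase $kT/K$. Every slot lies in exactly $M/N$ windows, and each has load $N$. ∎

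## VI. Converse of Theorem 1

**Lemma 3.** *Let $\mathcal J$ be a finite infeasible set of jobs with distinct pairs $(k,s)$. Consider the event that, for every $(k,s,d)\in\mathcal J$, user $k$ estimates $W_{k,s}$ correctly at time $d$. Along any sequence of codes with $q\to\infty$, its probability tends to zero, uniformly over time shifts of $\mathcal J$. Over $\mathbb F_q$, its probability is at most $1/q$, even given the channels and the common randomness.*

*Proof.* Take $\mathcal J'$ as in (2). Condition on the channels, the common randomness, all updates outside $\mathcal J'$, and the noises $\mathbf z_{k,t}$ with $k\notin U_t$. Let $W$ collect the updates of $\mathcal J'$, and let $\mathcal W$ be its alphabet. Put $Y_t=(\mathbf y_{k,t})_{k\in U_t}$ and $Y=(Y_t)_t$.

On the event in question, a fixed function of $Y$ recovers $W$. To see this, process the jobs in order of generation time. When $(k,s,d)$ is reached, all updates generated before time $s$ are known. We can then compute all inputs and outputs through slot $s$, one slot at a time. Indeed, each output either belongs to $Y$ or is determined by the input and a known noise. The outputs of user $k$ in $(s,d]$ belong to $Y$, so we can run its decoder.

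Let $p_t(\cdot\mid\mathbf x)$ be the density of $Y_t$ given input $\mathbf x$, with counting measure in the finite-field model. The input $\mathbf x_t$ is a function of $W$ and $Y_1,\dots,Y_{t-1}$. So the density of $Y$ given $W$ is at most $\prod_t\sup_{\mathbf x}p_t(Y_t\mid\mathbf x)$. Summing over the disjoint decoding sets gives
$$\Pr(W\text{ is recovered})\le\frac1{|\mathcal W|}\prod_{t:\,U_t\ne\emptyset}\int\sup_{\mathbf x}p_t(y\mid\mathbf x)\,dy.\tag{3}$$
Over $\mathbb F_q$, the $t$-th integral is at most $q^{R_t}$. Then (2) gives the bound $1/q$.

In the Gaussian model, the mean of $Y_t$ lies in a subspace of complex dimension at most $R_t$ and has norm at most $\rho=\|\mathbf H_t\|\sqrt q$. Splitting $y$ along this subspace bounds the integrand by
$$\exp\big(-\|y_\perp\|^2-((\|y_\parallel\|-\rho)^+)^2\big).$$
The integral is thus $O((1+\rho^2)^{R_t})$.

By (2), the right side of (3) is at most $Cq^{-1+o(1)}$. Here $C$ is a finite function of the channel matrices in the windows, and its law is invariant under time shifts. Truncate the bound at $1$ and apply dominated convergence. ∎

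Fix positive weights $w$. Let $F(T)$ be the minimum of $\sum_{t=1}^T\sum_kw_ka_k(t)$ over feasible job sets inside $(0,T]$, with all ages starting from zero.

**Lemma 4.** $\liminf_{T\to\infty}F(T)/T\ge\Delta^*(w)$.

*Proof.* Round robin shows that $F(T)=O(T)$. Ages rise by at most one per slot, so in a minimizer they are all $O(\sqrt T)$. In particular, for large $T$ every user has a delivery by time $O(\sqrt T)$.

Precede the minimizer by $\bar B$ slots that serve every user once, and repeat periodically. The added slots cost $O(\sqrt T)$ per period. In the other slots, a user's age increases by at most $\bar B$, and only before its first delivery. Hence $(T+\bar B)\Delta^*(w)\le F(T)+O(\sqrt T)$. ∎

Now fix $T$ and a sequence of codes. For an interval $(t_0,t_0+T]$, collect the jobs $(k,s,d)$ inside it for which $d$ is the first time that $W_{k,s}$ is estimated correctly. There are finitely many possible collections. By Lemma 3, the collection is feasible with probability $1-o(1)$, uniformly in $t_0$. When it is feasible, the weighted ages in the interval sum to at least $F(T)$.

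Thus $w\cdot\Delta\ge(1-o(1))F(T)/T$. Letting $q\to\infty$ and then $T\to\infty$ shows that every achievable $D$ has $w\cdot D\ge\Delta^*(w)$. Therefore $D\in\mathcal A$.

For an exact code, the designated jobs are decoded with conditional probability $1>1/q$. They are therefore feasible almost surely, and the same argument applies for fixed $q$. ∎

## VII. Converse of Theorem 2

Take a schedule with an integer allocation and no redundant jobs. Let user $k$ have $f_k\le1$ jobs per slot on average. Then $\sum_kf_kB_k\le M$.

Every window of user $k$ has length at least $\ell_k$. Its age is therefore less than $\ell_k+n$ for at most a fraction $nf_k$ of the time, which gives $\Delta_k\ge\ell_k+h(1/f_k)$. Define $T_k\ge1$ by $\Delta_k=\ell_k+h(T_k)$. Then $T_k\ge1/f_k$, so $\sum_kB_k/T_k\le M$.

It remains to show that $T_k\ge T_k^*$. This is trivial if $\ell_k=1$. Otherwise it is the single-user bound underlying [1, Theorem 2(iv)], for which we give a short proof.

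**Lemma 5.** *If $i=\ell-1\ge1$, the user's average age is at least*
$$\frac{3i+1}2+\frac{i+1}{2(im+1)}=\ell+h(T^*).$$

*Proof.* Take a long run of consecutive jobs; boundary terms vanish in the average. The windows increase in both endpoints, so we may reassign the user's symbols to its jobs in chronological order. Then shrink each window to the span of the slots it uses. No age increases.

The new windows $(s_n,d_n]$ satisfy $s_{n+1}\ge d_n-1$. We can therefore write
$$d_n-s_n=i+1+\alpha_n,\qquad X_n=d_{n+1}-d_n=i+\beta_n,$$
with integers $\alpha_n,\beta_n\ge0$. The ages at times $d_n,\dots,d_{n+1}-1$ have mean $(3i+1)/2+\alpha_n+\beta_n/2$.

Call $n$ *tight* if $\alpha_n=\beta_n=0$. If $m$ consecutive indices were tight, then $m+1$ jobs would fit in $(m+1)i+1$ slots. This is impossible, because $(m+1)r>N$.

Group each non-tight index $n$ with the tight indices that follow it. Over this group, the mean age exceeds $(3i+1)/2$ by at least
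$$\frac{X_n(\alpha_n+\beta_n/2)}{X_n+(m-1)i}.$$
If $\beta_n\ge1$, this is at least $(i+1)/(2(im+1))$. If $\beta_n=0$, it is at least $1/m$, which is larger. ∎

Thus $\Delta\in\mathcal O$. The set $\mathcal O$ is closed and contains every vector above one of its points, so Theorem 2(i) follows.

For identical users, $\mathcal A$ is convex and symmetric. The minimum sum is therefore attained at a point with equal coordinates, and part (i) gives the lower bound in part (iii). ∎

## VIII. Proof of Theorem 3

We assign each user a time scale and sort the scales into well-separated levels. We then merge the users of each level into a bounded number of groups, except at the fastest level, which we treat exactly. A linear program coordinates the levels, and a few inserted slots absorb all errors.

Write $\Delta^*=\Delta^*(w)$. Let $G\ge16$ be a power of two, and set
$$\gamma=G^{-5},\qquad\Gamma=G^{17},\qquad Q=\Gamma^{2G^2}.$$
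We will obtain the ratio $1+O(1/G)$ with an absolute implied constant, so $G=\Theta(1/\varepsilon)$ suffices.

### A. Time Scales and Plans

**Lemma 6.** *In polynomial time, one can find powers of two $\tau_k\in[\ell_k,4\bar B]$ such that*
$$\sum_k\frac{B_k}{\tau_k}\le M,\qquad V:=\sum_kw_k\tau_k\le10\Delta^*.$$

*Proof.* Use a linear program to choose the laws of integers $X_k\in[\ell_k:2\bar B]$. Minimize $\sum_kw_k\mathbb EX_k$ subject to $\sum_kB_k\mathbb E[1/X_k]\le M$.

For $D\in\mathcal A$, Theorem 2(i) gives $D_k\ge\ell_k$ and $\sum_kB_k/(2D_k)\le M$. Hence $X_k=\min\{\lceil4D_k\rceil,2\bar B\}$ is feasible, and the optimum is at most $5\Delta^*$. Round each $\mathbb EX_k$ up to a power of two and apply Jensen's inequality. ∎

For $r\in[1:G^2]$, put $\Lambda_0=1$ and $\Lambda_i=\Gamma^{2r}Q^{i-1}$ for $i\ge1$. *Set aside* user $k$ if $\tau_k\in[\Lambda_i/\Gamma,\Lambda_i\Gamma)$ for some $i\ge1$. Each user is set aside for at most one $r$. We fix an $r$ for which these users contribute at most $V/G^2$ to $V$.

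Every other user has the *level* $i$ for which $\Lambda_i\le\tau_k<\Lambda_{i+1}$. Users of level $0$ are *fast*, and users of higher levels are *slow*. Then
$$\tau_k<\Lambda_{i+1}/\Gamma,\qquad\text{and}\qquad\tau_k\ge\Gamma\Lambda_i\ \text{ if }i\ge1.\tag{4}$$
Let $L$ be the least index with $\Lambda_L\ge4\bar B\Gamma$. All levels are below $L$. Moreover, $L=O(\log(2\bar B))$ and $\Lambda_L\le4\bar B\Gamma Q$.

Partition $(0,\Lambda_L]$ into consecutive intervals of length $\Lambda_{i+1}$, called the *frames* of level $i$. The frames of levels $0,\dots,L-1$ form a tree under inclusion. Each user works with the frames of its own level. We divide them into *cells* of length $e_k$, where $e_k=1$ for a fast user and $e_k=\tau_k/G$ for a slow user. A frame has at most $Q$ cells. Put $A_k=4G\tau_k$.

**Definition 4 (Mode).** A mode $\mu$ of user $k$ is a set of windows in a frame, possibly empty. Each window is a union of cells and has length at most $A_k$, and no window contains another. At a time $t$ in the frame, the *truncated age* is
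$$\min\big(\{A_k\}\cup\{t-s:(s,d]\in\mu,\ d\le t\}\big).$$
The cost $c_k(\mu)$ is the average truncated age over the frame.

A mode is determined by its set of starts and its set of ends, so there are at most $4^Q$ modes. For a slow user, each slot lies in at most $A_k/e_k=4G^2$ windows of a mode.

**Definition 5 (Plan).** A plan gives a mode to every fast or slow user in each of its frames. It also gives an allocation that obeys the load bounds in (1). Each job of a fast user receives $B_k$, and each job of a slow user receives at least $(1-\gamma)B_k$. The cost of the plan is $\sum_kw_k\bar c_k$, where $\bar c_k$ is the average cost of the modes of user $k$.

**Lemma 7.** *From a plan of cost $C$, one can construct in polynomial time a schedule with*
$$w\cdot\Delta\le(1+6/G)(C+4V/G)$$
*in which no age exceeds $32G\bar B$.*

*Proof.* Repeat the plan periodically. Give every user, including those set aside, *backup jobs* whose windows are consecutive intervals of length $2G\tau_k$. This length divides $\Lambda_L$. The backup jobs keep the age below $A_k$, so the combined job set has weighted average age at most $C+4V/G$.

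To make this set feasible, double the slots in one residue class modulo $G$. Keep the planned allocation in the first copy. In the second copy, give $B_k/(2\tau_k)$ to the current backup job of each user $k$. Also give $B_k/(8G^2\tau_k)$ to each planned job of a slow user $k$ whose window contains the slot.

In a second copy, user $k$ has load at most $B_k/\tau_k\le N_k$. The total load is at most $M$ by Lemma 6. Each backup job receives $B_k$. Each planned window of a slow user contains at least $\tau_k/G^2$ doubled slots, so its job gains at least $B_k/(8G^4)\ge\gamma B_k$. Discarding any surplus gives (1).

For a uniform residue class, Lemma 2 applies with $\beta=3/G$. Try all $G$ classes and keep the best. After stretching, ages are at most $2A_k\le32G\bar B$. ∎

### B. A Near-Optimal Plan with Few Groups

For a slow user, put $\nu_k=\min\{N_k,G^5B_k/\tau_k\}$. The next lemma shows that larger loads are not needed.

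**Lemma 8.** *There is a plan of cost at most $(1+O(1/G))\Delta^*$ in which every job receives $B_k$, fast users have integer allocations, and each slow user has load at most $\nu_k$.*

*Proof.* Start from a schedule with an integer allocation and cost at most $(1+1/G)\Delta^*$. Double every $G$-th slot and leave the new copies idle. By Lemma 2, a suitable residue class costs a factor at most $1+6/G$. Shift this schedule by a uniformly random time, and let $a_k$ denote the resulting ages.

Delete the users that were set aside. Extend each window to the nearest cell boundaries. Delete the jobs that are longer than $A_k$ or not contained in a frame. Finally, delete redundant jobs one at a time. This leaves a mode in every frame.

Put $e=e_k-1\le\tau_k/G$, and let $t$ be at least $A_k$ after the start of its frame. The truncated age at $t$ is at most $a_k(t-e)+2e$. This is clear if that number is at least $A_k$. Otherwise, the job that determines $a_k(t-e)$ has its extended window inside $(t-A_k,t]$. That job, or one inside it, survives and gives the bound.

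By (4), the remaining times form a fraction at most $4G/\Gamma$ of the frame. The expected cost therefore rises by at most $2V/G+16G^2V/\Gamma=O(V/G)$. Fix a shift that is no worse than average.

We now reduce the peak loads. Call a slow user *wide* if $\nu_k<N_k$. Remove the allocations of all wide users, and reinsert these users in nondecreasing order of $e_k$. We preserve the amount that each job receives in each cell.

When user $k$ is reached, let $\rho(t)\in[0,M]$ be the unused capacity in slot $t$. Fix one of its cells $I$. Let $b_j$ be the amount originally given to its job $j$ in $I$, and put $b=\sum_jb_j\le4G^2B_k$.

The cells of each user reinserted earlier subdivide $I$, so that user's total load on $I$ is unchanged. Also, $I$ originally contained at least $\lfloor e_k/(G+1)\rfloor\ge e_k/(4G)$ idle slots. Hence
$$\rho(I):=\sum_{t\in I}\rho(t)\ \ge\ b+\frac{Me_k}{4G}.$$
Give job $j$ the amount $b_j\rho(t)/\rho(I)$ in slot $t\in I$. The load of user $k$ is then at most $\rho(t)$. It is also at most $4Gb/e_k\le16G^4B_k/\tau_k\le\nu_k$. ∎

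For a slow user, $\nu_k\tau_k/B_k$ lies in $[1,G^5]$. Round this ratio up to a multiple $\kappa_k$ of $\gamma/2$, and put $B_k'=\nu_k\tau_k/\kappa_k$. Then $\kappa_k\le G^5$ and
$$(1-\gamma/2)B_k\le B_k'\le B_k.$$
Call $(\tau_k,\kappa_k)$ the *type* of user $k$. Users of one type have the same modes, the same mode costs and the same ratio $B_k'/\nu_k$. The number of types in a level is bounded in terms of $G$ alone.

Consider a type with total weight $W$, and put $\vartheta=W/(G^24^Q)$. Each user of weight above $\vartheta$ forms a *group* by itself. Call the other users *light*, and sort them by decreasing $w_k/\nu_k$. Cut this list into consecutive groups of weight at most $2\vartheta$, each but the last having weight at least $\vartheta$. The type then has at most $G^24^Q+1$ groups, and they are computed from the input alone.

**Lemma 9.** *There is a plan of cost at most $(1+O(1/G))\Delta^*$ with the following properties. Fast users have integer allocations. Each slow user has load at most $\nu_k$, and each of its jobs receives exactly $B_k'$. In each frame, all members of a group use the same mode.*

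*Proof.* Take the plan of Lemma 8 and scale each slow user's allocation by $B_k'/B_k$. Fix a type, with time scale $\tau$, and one of its frames. We change only the light users. Let $v_\mu$ be the sum of $\nu_k$ over the light users in mode $\mu$.

Lay the light users along a line in their sorted order, giving user $k$ a segment of length $\nu_k$. Their weighted cost is the integral along this line of $w_k/\nu_k$ times the mode cost. Now lay the modes along the same line in order of increasing cost, giving mode $\mu$ length $v_\mu$. By the rearrangement inequality, this fractional assignment costs no more than the original one.

A group that lies within the segment of one mode takes that mode. At most $4^Q$ groups remain, and they take the empty mode. This adds at most $4^Q\cdot2\vartheta\cdot4G\tau=8W\tau/G$ to the cost in the frame. Averaging over frames and summing over types gives at most $8V/G$.

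For each window of mode $\mu$, pool the old allocations of the light users that had mode $\mu$. Give the fraction $\nu_k/v_\mu$ of the pool to each light user $k$ that now has mode $\mu$. These fractions sum to at most one, so no total load increases. User $k$ has load at most $\nu_k$. Each of its jobs receives $B_k'$, because $B_k'/\nu_k$ is constant on the type. ∎

We now treat a group $g$ as one user, whose parameters $w_g,\nu_g,B_g'$ are the sums over its members. It inherits $\tau_g,\kappa_g,A_g$ from its type. An allocation to a group is divided among its members in proportion to $\nu_k$.

### C. The Linear Program

A *configuration* of a frame of level $i\ge1$ is a choice of mode for each group of level $i$. Its cost is the weighted sum of the mode costs. The number of such configurations is at most some $C_G$ that depends only on $G$.

A configuration of a frame of level $0$ is a vector $\lambda\in[0:M]^{\Lambda_1}$. Its cost is the least weighted cost of modes for the fast users that admit an integer allocation with total load at most $\lambda$.

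These costs, and allocations attaining them, can be computed exactly in polynomial time. For one user and one $\lambda$, test each mode by maximum flow. Then add the users one at a time, minimizing over all splits $\lambda=\lambda'+\lambda''$.

A *history* $\omega$ of a frame $F$ lists configurations for $F$ and all its ancestors. Let $c(\omega)$ be the cost of the configuration of $F$ itself. A frame has at most $C_G^L(M+1)^Q$ histories. This is polynomial in $\bar B$, because $L$ is logarithmic.

Let $F_t$ be the level-$0$ frame containing slot $t$. The program has two kinds of nonnegative variables:

- $p(F,\omega)$, for each frame $F$ and each of its histories $\omega$;
- $y_j(t,\omega)$, for each slot $t$, each history $\omega$ of $F_t$, and each group job $j$ prescribed by $\omega$ whose window contains $t$.

It minimizes $\sum_{F,\omega}(|F|/\Lambda_L)\,c(\omega)\,p(F,\omega)$ subject to three families of constraints.

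First, for a frame $F$ with parent $F'$ and each history $\omega$ of $F'$,
$$\sum_{\omega'\text{ extending }\omega}p(F,\omega')=p(F',\omega).\tag{5}$$
At the root, the variables $p$ sum to one.

Second, let $\omega$ be a history of $F_t$, with last configuration $\lambda$. For each group $g$,
$$\sum_{j\text{ of }g}y_j(t,\omega)\le\nu_g\,p(F_t,\omega),\qquad\sum_jy_j(t,\omega)\le(M-\lambda(t))\,p(F_t,\omega).\tag{6}$$

Third, let $F$ have level at least one, and let $\omega$ be a history of $F$. For each job $j$ of a group $g$ in the last configuration of $\omega$,
$$\sum_t\ \sum_{\omega'\text{ extending }\omega}y_j(t,\omega')=B_g'\,p(F,\omega).\tag{7}$$

The plan of Lemma 9 gives a feasible solution with $p\in\{0,1\}$. Hence the optimal value is at most $(1+O(1/G))\Delta^*$. We solve the program in polynomial time.

### D. Rounding

**Lemma 10.** *From a feasible solution of value $C$, one can deterministically construct a plan of cost at most $C+16V/G$ in polynomial time.*

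*Proof.* Draw configurations from the root downward. Given that its parent $F'$ has history $\omega$, a frame $F$ takes the extension $\omega'$ with probability $p(F,\omega')/p(F',\omega)$. Different frames use independent randomness. By (5), frame $F$ has history $\omega'$ with probability $p(F,\omega')$, so the expected cost is $C$.

Give the fast users the allocations that attain the costs of the chosen vectors $\lambda$. In slot $t$, give group job $j$ the amount $y_j(t,\omega)/p(F_t,\omega)$, where $\omega$ is the realized history of $F_t$. By (6), all load bounds hold for every outcome.

Consider a job $j$ of a group $g$, in a frame $F$ of level $i\ge1$. Let $Z_j$ be the total amount it receives, and condition on the history of $F$. By (7), $Z_j$ has mean $B_g'$. The children of $F$ contribute independent amounts to $Z_j$, each in $[0,\nu_g\Lambda_i]$. Using (4), we get
$$\operatorname{Var}Z_j\le\nu_g\Lambda_iB_g'=\frac{\kappa_g\Lambda_i}{\tau_g}(B_g')^2\le\frac{G^5}{\Gamma}(B_g')^2.$$
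Thus
$$\xi_j=\Big(\frac{2(Z_j-B_g')}{\gamma B_g'}\Big)^2$$
has conditional mean at most $4/G^2$.

Delete each job with $Z_j<(1-\gamma/2)B_g'$; such a job has $\xi_j>1$. Every remaining job gives member $k$ at least $(1-\gamma/2)^2B_k\ge(1-\gamma)B_k$. So the result is a plan.

Let $n_j$ count the times in its frame at which $j$ is the latest completed job of its mode, before any deletion. The cost of the plan is at most
$$\Phi=(\text{cost before deletion})+\frac1{\Lambda_L}\sum_g\sum_{j\text{ of }g}w_gA_gn_j\xi_j.$$
The number $n_j$ is determined by the history of its frame, and $\sum_{j\text{ of }g}n_j\le\Lambda_L$. Therefore
$$\mathbb E\Phi\le C+\frac4{G^2}\sum_gw_gA_g\le C+\frac{16V}G.$$

After expanding the squares, $\Phi$ is a sum of polynomially many terms. Each term depends on the histories of at most two level-$0$ frames. So when the configurations are fixed one at a time from the root downward, the conditional expectation of $\Phi$ can be computed in polynomial time. At each step, choose a configuration of positive probability that does not increase it. ∎

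Apply Lemma 10 to an optimal solution, and then apply Lemma 7. Since $V\le10\Delta^*$, the resulting schedule has $w\cdot\Delta\le(1+O(1/G))\Delta^*$. This proves Theorem 3(i). ∎

## IX. Conclusions and Discussions

We showed that the age region of a MIMO broadcast channel, over large fields or at high SNR, equals a periodic scheduling region. A closed form describes it asymptotically when all shares are small, and a polynomial-time scheme approximates it for every system.

Some limits remain. The scheme in Section VIII establishes approximability rather than a practical method, since our bound on the degree of its running time is doubly exponential in a power of $1/\varepsilon$. The schedules of Section V are much simpler. The hardness proof uses unequal update sizes, so a fully polynomial scheme may still exist for identical users. The Gaussian region at finite SNR is also left open.

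## Appendix

### A. Proof of Theorem 3(ii)

We use multiplicative weights [13]. Assume $D_k\ge1$ for all $k$, since otherwise $D\notin\mathcal A$. Let $\eta$ be a small rational constant. We run the algorithm of part (i) with accuracy $\eta$. By Lemma 7, all ages in its output are at most $R=32G\bar B$.

Start with $\pi_k=1$. In each round, run the algorithm with weights $w_k=\pi_k/D_k$, and put $u_k=\Delta_k/D_k\in[0,R]$. If $\sum_k\pi_ku_k>(1+\eta)\sum_k\pi_k$, then $\Delta^*(w)>w\cdot D$, and we report that $D\notin\mathcal A$. Otherwise, multiply each $\pi_k$ by $1+\eta u_k/R$.

Suppose that $I=\lceil R\ln(2K)/\eta^2\rceil$ rounds are completed. Let $\bar u_k$ be the average of $u_k$ over these rounds. Then
$$(1+\eta)^{I\bar u_k/R}\le\pi_k\le\sum_{k'}\pi_{k'}\le Ke^{I\eta(1+\eta)/R}.$$
So $\bar u_k\le1+O(\eta)$ for all $k$.

Concatenate stretches of $\lceil R^2/\eta\rceil$ slots from the $I$ schedules, delete the jobs that cross a seam, and repeat periodically. Ages change only in the $R$ slots after a seam, where they are at most $2R$. This adds at most $2\eta$ to each average. Hence $\Delta\le(1+O(\eta))D$, and it suffices to take $\eta$ small in terms of $\varepsilon$. ∎

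### B. Proof of the Hardness Statement in Theorem 3

In 3-Partition, we are given positive integers $b_1,\dots,b_{3m}$ with sum $mb$. We must decide whether they split into $m$ triples, each of sum $b$. This problem is NP-complete even in unary [14].

Set $C=mb+1$, $K=3m$, $B_k=N_k=C+b_k$ and $M=3C+b$. For $u\le m$, any $u$ consecutive slots contain at most $3u$ whole jobs, because $(3u+1)C>uM$. So at most $3u$ users have age at most $u$. At every time $t$, it follows that
$$\sum_ka_k(t)\ \ge\ \sum_{u=0}^m(3m-3u)=:A.\tag{8}$$
If a partition exists, serving its triples cyclically attains $A$.

Conversely, equality in (8) forces three users to have age $1$ and all users to have age at most $m$. Suppose equality holds at $m$ consecutive times. Each of the corresponding slots then carries three one-slot jobs, and the $m$ slots contain no other whole job. At the last time all ages are at most $m$, so each user owns exactly one of these jobs. The $b_k$ in each slot sum to at most $b$, and hence to exactly $b$. This is a partition.

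So if no partition exists, then $\Delta^*(\mathbf 1)\ge A+1/m$. Task (i) with $\varepsilon=1/(2mA)$ therefore decides 3-Partition. ∎
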